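\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\IQ}{\mathrm{IQ}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}

\title[Varieties of maximal isotropic subbundles]{Hodge numbers of varieties of maximal isotropic subbundles of orthogonal bundles over a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

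\begin{document}

\begin{abstract}
Let $V$ be a general orthogonal bundle of rank $2n$ or $2n-1$ over a curve of genus $g\ge2$. Its isotropic subbundles of maximal rank and degree form a smooth projective variety of dimension $0$, $\frac12(n-1)$, $n-1$ or $\frac32(n-1)$. Cheong, Choe and Hitching counted its points in most cases of dimension zero. We compute its Hodge numbers in all four dimensions. Below the middle degree the cohomology is freely generated by tautological classes, and the middle degree is obtained by deforming their sum over roots of unity. For odd $n\ge5$, one topological type in genus two is exceptional. There we compute the Chern numbers, and show that freeness fails for $n\ge7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\ge2$. Holla \cite{Ho} counted the maximal subbundles of a general vector bundle over $C$ whenever they are finite in number. Cheong, Choe and Hitching did the same for isotropic subbundles of symplectic bundles \cite{CCH1} and, in most cases, of orthogonal bundles \cite{CCH3}. Finiteness requires a congruence between the numerical invariants. When it fails, the maximal isotropic subbundles form a variety of positive dimension, and the natural replacement for the count is the Hodge diamond. Our aim is to compute it in the orthogonal case.

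Let $L$ be a line bundle of degree $\ell$, and $V$ an $L$-valued orthogonal bundle of rank $2n\ge4$ and determinant $L^n$. The odd rank case reduces to this one (\S\,\ref{odd}). Isotropic subbundles of rank $n$ will be called \textsl{Lagrangian}. They fall into two families, and the parity of the degree is constant in each family \cite[\S\,2]{CCH2}. Fix a family $\delta$, and let $e$ be the integer of the corresponding parity for which
\[
\varepsilon:=n(\ell-g+1)-2e\ \in\ \{0,1,2,3\}.
\]
For general $V$, the maximal degree in the family is $e$ (see \cite{CH1,CH2} for $L=\cO_C$). The subbundles attaining it form a smooth projective variety $M=M(V)$ of dimension
\[
d:=\tfrac12(n-1)\varepsilon .
\]
The counting formula of \cite{CCH3} treats $\varepsilon=0$, provided that $n$ is odd or $e$ is even.

We call the case $g=2$, $\varepsilon=3$, $n\ge5$ \textsl{exceptional}; here $n$ is necessarily odd. Put $d^*:=n$ in the exceptional case and $d^*:=d$ otherwise. Let $\Lambda$ be the free graded commutative algebra on the K\"unneth components of the odd Chern characters of the universal subbundle, normalized as in \S\,\ref{taut}.

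\begin{theorem}\label{A}
For general $V$, the map $\Lambda\to H^*(M,\mathbb Q)$ is bijective in degrees less than $d^*$ and injective in degree $d^*$. In particular, for $p+q<d^*$ the Hodge number $h^{p,q}(M)$ is the coefficient of $s^pt^q$ in
\begin{equation}\label{series}
\prod_{i\ge1\ \mathrm{odd}}(1+s^it^{i-1})^g(1+s^{i-1}t^i)^g\ \Big/\ \prod_{i\ge1}(1-s^it^i).
\end{equation}
\end{theorem}

To reach the middle degree we compute every Hirzebruch genus of $M$. Write $m:=n-1$ and $\gamma:=g-1$. As in \cite{CCH3}, we sum over the set $\cI_m$ of the $2^m$ sets $\xi=\{\xi_1,\dots,\xi_m\}$ of roots of $x^{2m}=(-1)^{m-1}$ containing no opposite pair. Put
\[
S(\xi):=\prod_i\xi_i\prod_{i<j}(\xi_i+\xi_j),\qquad
c(\xi):=2^{(n\gamma+\varepsilon)/2}(\xi_1\cdots\xi_m)^e\Big(\frac{|S(\xi)|}{S(\xi)}\Big)^{\ell}.
\]
Given power series $\Gamma_1,\dots,\Gamma_m$ in $y_1,\dots,y_m$ with constant term $1$, let $y=y(\xi)\in\bC[[u]]^m$ be the solution of $y_i=u\,\xi_i\,\Gamma_i(y)^{1/2m}$, and set
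\begin{equation}\label{H}
H(y):=\frac{m^m\prod_iy_i^{2m-1}}{\prod_{i\ne j}(y_i-y_j)\prod_{i<j}(y_i+y_j)}\,
\det\Big(\delta_{ij}-\frac{y_i}{2m}\frac{\partial\log\Gamma_i}{\partial y_j}\Big).
\end{equation}
Since $\prod_{j\neq i}(\xi_i^2-\xi_j^2)=m\xi_i^{2m-2}$, the leading term of $H(y)$ is $S(\xi)u^{\binom n2}$.

\begin{theorem}\label{B}
Let $Q$ be a power series with $Q(0)=1$, and take
\[
\Gamma_i(y)=\frac{Q(y_i)Q(-y_i)}{Q(-2y_i)}\prod_{j\ne i}Q(y_j+y_i)Q(y_j-y_i).
\]
For general $V$, in all cases including the exceptional one,
\[
\int_MQ(T_M)=\sum_{\xi\in\cI_m}c(\xi)\,\big[u^{d+\gamma\binom n2}\big]
\left(\frac{H(y)}{\prod_iQ(y_i)\prod_{i<j}Q(y_i+y_j)}\right)^{\gamma}.
\]
\end{theorem}

For $d=0$ this says that $M$ has $\sum c(\xi)S(\xi)^{g-1}$ points, with no parity restriction. Outside the exceptional case the two theorems give all Hodge numbers (Corollary \ref{hodge}). The exception is real: for $n\ge7$, Theorem \ref{A} is false there with $d$ in place of $d^*$ (Proposition \ref{fail}). In the exceptional case we do not determine the individual $h^{p,q}$ with $n\le p+q\le2d-n$.

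We outline the method and its sources. Choe and Hitching \cite{CH1,CH2} describe Lagrangian subbundles by antisymmetric principal parts. We use this to construct a variety $\tM$ over $M$ which is the general fiber of a map from a vector bundle over a Quot scheme to a vector space. Fourier transform then reduces Theorem \ref{A} to a dimension estimate, in the spirit of the Lefschetz theorem with large fibers of \cite{GM}. The construction imitates the Fourier expansion of Siegel Eisenstein series. The one stratum which spoils the estimate, consisting of forms of rank two, also occurs in the work of Lafforgue and Lysenko \cite{LL} on the minimal representation.

For Theorem \ref{B} we localize the virtual class of Sinha \cite{Si}, who obtained explicit formulas for subsheaves of rank two, by the method of Marian and Oprea \cite{MO}. This leads to equations of Bethe type, whose undeformed version is known in physics \cite{GSZ}. Their solutions are not roots of unity. The new step is a change of variables which converts them to the form above in the range $d<2m$.

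In \S\,2 we fix the notion of generality. In \S\,3 we construct $\tM$ and prove the dimension estimate, and in \S\,4 we deduce Theorem \ref{A}. Sections 5 and 6 prove Theorem \ref{B}. In \S\,7 we collect the results on Hodge numbers.

\subsection*{Conventions and notation}
Cohomology has rational coefficients, extended as needed in integrals. We write $\omega\in H^2(C)$ for the class of a point, $\pi$ for any projection $B\times C\to B$, and $[u^j]$ for the coefficient of $u^j$.

\section{Orthogonal bundles and isotropic subbundles}

\subsection{Regular bundles}
Let $\IQ_f(V)_\delta$ be the projective scheme of rank $n$ isotropic subsheaves of degree $f$ whose saturation belongs to $\delta$, and put $M(V):=\IQ_e(V)_\delta$. We shall use the following result \cite[Theorem 1.4]{CCH2}.

\begin{theorem}\label{irred}
For any $V$ and all $f\ll0$ of the appropriate parity, the Lagrangian subbundles of degree $f$ in a given family form a nonempty irreducible variety.
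\end{theorem}

Let $\cB$ be the smooth stack of pairs $(V,\delta)$ with the parity of $e$. The stack $\cB_f$ of orthogonal bundles with a Lagrangian subbundle of degree $f$ is a vector bundle stack over the stack $\Bun_n^f$ of bundles of rank $n$ and degree $f$. So it is smooth and irreducible, and Theorem \ref{irred} shows that $\cB$ is irreducible.

Call $(V,\delta)$ \textsl{regular} if $\delta$ contains no subbundle of degree greater than $e$, and $H^1(\wedge^2E^*\otimes L)=0$ for all $E\in M(V)$.

\begin{lemma}\label{regular}
The regular pairs form a dense open substack of $\cB$. Over it the $M(V)$ form a smooth projective family of relative dimension $d$.
\end{lemma}

\begin{proof}
Openness follows from properness of Quot schemes. The differential of $\cB_f\to\cB$ at $E$ has cokernel $H^1(\wedge^2E^*\otimes L)$. By generic smoothness this vanishes for all $E$ if $V$ is very general. As $\chi(\wedge^2E^*\otimes L)=d-m(f-e)$ is negative for $f\ge e+2$, such a $V$ is regular. For regular $V$, all points of $M(V)$ are saturated and unobstructed.
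\end{proof}

Thus Theorems \ref{A} and \ref{B} hold for every regular pair as soon as they hold for one.

\subsection{Tautological classes}\label{taut}
For a bundle $\cE$ of rank $n$ over $B\times C$, let $x_1,\dots,x_n$ be the Chern roots of $\cE^*$, each increased by $\ell\omega/2$, and put $p_i(\cE):=\sum_jx_j^i$. The K\"unneth components of the $p_i$ in $H^*(B)$ are called \textsl{tautological}. By \cite{AB}, the components of positive degree of $p_1,\dots,p_n$ freely generate $H^*(\Bun_n^f)=H^*(\cB_f)$.

For the universal subbundle over $M\times C$ we have $[\cE]+[\cE^*\otimes L]=[V]$, so $p_i=0$ for even $i>0$. We let $\Lambda$ be the free graded commutative algebra on the components of positive degree of $p_1,p_3,p_5,\dots$. The class $p_i$ has one component of each of the types $(i,i)$ and $(i-1,i-1)$, and $g$ of each of the types $(i,i-1)$ and $(i-1,i)$. Hence $\Lambda$ has Hodge series \eqref{series}.

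\section{Principal parts and elementary transformations}

\subsection{Orthogonal extensions}
Let $G$ be a stable bundle of rank $n$ and degree $e+2k$ with $k\gg0$, and put $F:=G^*\otimes L$. Then $H^0(\wedge^2G^*\otimes L)=0$, and
\[
\bA:=H^1(\wedge^2G^*\otimes L)\quad\text{has dimension}\quad D:=2mk-d .
\]
Each $v\in\bA$ defines an orthogonal extension $0\to F\to V_v\to G\to0$. We let $\delta$ be the family containing the isotropic complements of the fibers of $F$.

Recall from \cite{CH1} and \cite[\S\,4]{CCH2} that the Lagrangian subbundles $E\subset V_v$ generically transverse to $F$ correspond bijectively to the principal parts $p$ with values in $\wedge^2G^*\otimes L$ and cohomology class $v$. The projection identifies $E$ with the kernel of $p$ in $G$, and $p$ induces a perfect alternating pairing on $G/E$. In suitable local frames $p=\sum z^{-\lambda_i}e^*_{2i-1}\wedge e^*_{2i}$. So $G/E$ has even length $2|p|$, and the maximal length of an isotropic subsheaf of $G/E$ is $|p|$.

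\begin{lemma}\label{choice}
There are arbitrarily large $k$ with the following properties.
\begin{enumerate}
\item[(a)] For general $(G,v)$, the bundle $V_v$ is regular and every $E\in M(V_v)$ is generically transverse to $F$.
\item[(b)] The map $(G,v)\mapsto V_v$ dominates $\cB$, with irreducible general fiber.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a very general $(V,\delta)\in\cB$ and a subbundle $E_0$ in $\delta$. At each of $s>d$ points of $C$ choose a general isotropic complement of the fiber of $E_0$. By Kleiman transversality, no $E\in M(V)$ meets all these subspaces nontrivially. The complements of $E_0$ form an affine bundle over $C$, so some Lagrangian subbundle $F$ has the chosen fibers. Subbundles of degree bounded below form a family of finite dimension, so $\deg F\to-\infty$ as $s\to\infty$. Now (a) follows because it is an open condition on the irreducible stack $\cB_{\deg F}$, and (b) follows from Theorem \ref{irred}.
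\end{proof}

Fix such a $k\ge d$. Let $\cQ$ be the Quot scheme of subsheaves $E'\subset G$ of colength $k$. It is smooth of dimension $nk$; we write $\cE'$ for the universal subsheaf. Let $Y\to\cQ$ be the vector bundle of rank $mk$ with fibers
\[
Y_{E'}=H^0\big((\wedge^2E'^*/\wedge^2G^*)\otimes L\big).
\]
This is the space of principal parts vanishing on $E'\times E'$. Taking cohomology classes gives a map $\partial\colon Y\to\bA$, linear on the fibers. Put $\tM:=\partial^{-1}(v)$.

\begin{lemma}\label{cover}
For general $(G,v)$, the variety $\tM$ is smooth and projective of dimension $d+k$, and there is a surjective morphism $\rho\colon\tM\to M(V_v)$. For odd $i$, the class $\rho^*p_i(\cE)-2p_i(\cE')$ is pulled back from $C$.
\end{lemma}

\begin{proof}
Generic smoothness gives smoothness and the dimension. Let $(E',p)\in\tM$, and let $E$ correspond to $p$. Regularity gives $|p|\ge k$. The image of $E'$ in $G/E$ is isotropic, so its colength is at least $|p|$; but it is at most $k$. Hence $|p|=k$ and $E\subset E'$.

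So the points of $\tM$ correspond to the pairs $(E,E')\in M\times\cQ$ with $E\subset E'$ and $E'/E$ isotropic. These form a closed subvariety which surjects onto $M$. It maps bijectively, hence isomorphically, to the smooth variety $\tM$. The last assertion follows from the exact sequence
\[
0\to\cE\to\cE'\xrightarrow{\ p\ }(\cE'^*/G^*)\otimes L\to0.\qedhere
\]
\end{proof}

\subsection{Dimension estimates}
Put $N:=K_C\otimes L^{-1}$, so that $\bA^*=H^0(\wedge^2G\otimes N)$. The cokernel of $Y_{E'}\to\bA$ is $H^1(\wedge^2E'^*\otimes L)$. By Serre duality, $\phi\in\bA^*$ vanishes on $\partial(Y_{E'})$ if and only if $E'$ belongs to
\[
\cQ_\phi:=\{E'\in\cQ\mid\phi\in H^0(\wedge^2E'\otimes N)\}.
\]

\begin{lemma}\label{local}
Consider quadruples $(I,\phi,I_1,I_2)$, where $I$ is a bundle of rank $2j$, the section $\phi\in H^0(\wedge^2I\otimes N)$ has nonzero Pfaffian with $t$ zeros counted with multiplicity, and $I_i\subset I$ is a subsheaf of colength $a_i$ with $\phi\in H^0(\wedge^2I_i\otimes N)$. Then $a_i\le t$, and the stack of quadruples has dimension at most
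\[
j(2j+1)\gamma+(2j-1)t+a_1+a_2 .
\]
\end{lemma}

\begin{proof}
In suitable local frames of $I_i$ we have $\phi=\sum z^{\mu_h}e_{2h-1}\wedge e_{2h}$, and the $\mu_h$ at all points add up to $t-a_i$. Replace each $\langle e_{2h-1},e_{2h}\rangle$ by a sublattice of colength $\mu_h$; these move in a family of dimension $\mu_h$. We obtain a family of dimension $t-a_i$ of subsheaves $I_i'\subset I_i$ on which $\phi$ is regular and everywhere nondegenerate. It therefore suffices to bound by $j(2j+1)\gamma+(2j+1)t$ the dimension of the stack of chains
\[
I_1'\subset\cdots\subset I\supset\cdots\supset I_2'
\]
of $2t$ steps of length one, together with a form $\phi$ which is symplectic on both ends.

The symplectic bundle $I'_1$ contributes $j(2j+1)\gamma$, and the divisor of the Pfaffian at most $t$. At each point of this divisor, $I_2'$ has a relative position $\lambda_1\ge\dots\ge\lambda_j\ge0$ in the affine Grassmannian of $\mathrm{Sp}_{2j}$. Summing over all points, we have $\sum\lambda_h\le t$, and $I'_2$ moves in an orbit of dimension $\sum(2j+2-2h)\lambda_h$. The corresponding orbit for $\mathrm{GL}_{2j}$ has dimension $2\sum(2j+1-2h)\lambda_h$.

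The chains of lattices starting at $I_1'$ with prescribed supports form a variety of dimension $2t(2j-1)$, and the map to the last term is semismall \cite[Lemma 4.4]{MV}. So the chains with given ends have dimension at most $(2j-1)t-\sum(2j+1-2h)\lambda_h$. The total is at most $j(2j+1)\gamma+2jt+\sum\lambda_h$, as required.
\end{proof}

\begin{proposition}\label{estimate}
For very general $G$, the variety of triples $(\phi,E_1,E_2)$ with $\phi\ne0$ and $E_1,E_2\in\cQ_\phi$ has dimension at most $2nk-d^*$.
\end{proposition}

\begin{proof}
Let $\phi$ have generic rank $2j\ge2$, let $I\subset G$ be the subbundle of rank $2j$ with $\phi\in H^0(\wedge^2I\otimes N)$, and put $w:=n-2j$. With $I_i:=E_i\cap I$ we get a quadruple as in Lemma \ref{local}, where $t=\deg I+j(2\gamma-\ell)$. Fix $j,t,a_1,a_2$ and let $G$ vary.

The choice of $G/I$ and of the extension contributes $w^2\gamma-\chi((G/I)^*\otimes I)$. Each $E_i$ is given by its image in $G/I$ and a lifting of this image to $G/I_i$, so it contributes $w(k-a_i)+wa_i=wk$. Add these numbers to the bound of Lemma \ref{local} and subtract $\dim\Bun_n=n^2\gamma$. Using $2\deg G=4k+n(\ell-\gamma)-\varepsilon$, we find that for general $G$ the stratum has dimension at most
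\begin{equation}\label{bound}
2nk-j\varepsilon-(w+1)t+a_1+a_2-(w-1)j\gamma .
\end{equation}
If $w=0$, then $a_i=k$ and $t=2k+j\gamma-\varepsilon/2$, so \eqref{bound} equals $2nk-d$. If $w\ge1$, then $a_i\le t$ shows that \eqref{bound} is at most
\[
2nk-d-(w-1)\big(t+j\gamma-\tfrac\varepsilon2\big).
\]
This exceeds $2nk-d$ only if $\varepsilon=3$, $t=0$, $j=\gamma=1$ and $w\ge2$. Then we are in the exceptional case, and its value is $2nk-n$.
\end{proof}

\section{A Lefschetz theorem}

\subsection{Cohomology below the middle degree}

\begin{proposition}\label{lef}
For very general $G$ and general $v$, the map $H^b(\cQ)\to H^b(\tM)$ is bijective for $b<d^*$ and injective for $b=d^*$.
\end{proposition}

\begin{proof}
The Fourier--Sato transform of a $\bC^*$-conic constructible complex $K$ on $\bA$ is a complex $\widehat K$ on $\bA^*$ with stalks $\widehat K_\phi=R\Gamma_c(\{\mathrm{Re}\,\phi\le0\},K)$. The functor $K\mapsto\widehat K[D]$ is an equivalence, exact for the perverse $t$-structures \cite[\S\,3.7 and Proposition 10.3.18]{KS}.

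Take $K=R\partial_!\mathbb Q_Y$. Let $K''$ be the constant complex with stalk $R\Gamma_c(Y)[2D]$, and complete the adjunction map to a triangle $K'\to K\to K''$. Then $\widehat{K'}_0=0$. A closed half-space has no cohomology with compact support. Projecting to $\cQ$, we therefore find for $\phi\ne0$ that
\[
\widehat{K'}_\phi=\widehat K_\phi=R\Gamma(\cQ_\phi)[-2mk].
\]
By Proposition \ref{estimate}, the locus of $\phi\neq0$ with $\dim\cQ_\phi\ge f$ has dimension at most $2nk-d^*-2f$. As $\dim Y=nk+mk$, the complex $\widehat{K'}$ lies in perverse degrees at most $2\dim Y-d^*$. So $K'$ lies in perverse degrees at most $2\dim Y-d^*-D$, and its general stalk lies in degrees at most
\[
2\dim Y-d^*-2D=2\dim\tM-d^*.
\]
Hence the Gysin map $H^i(\tM)\to H_c^{i+2D}(Y)$ is bijective above this degree and surjective in it. Poincar\'e duality and $H^*(Y)=H^*(\cQ)$ give the statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
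The diagonal of $\cQ\times\cQ$ is the zero scheme of a section of the bundle $\pi_*\mathcal Hom(\cE'_1,G/\cE'_2)$ of rank $nk$. As in \cite{ES}, Grothendieck--Riemann--Roch then shows that $H^*(\cQ)$ is generated by tautological classes. By Bifet's formula (see \cite{BFP}), the Poincar\'e polynomial of $\cQ$ is
\[
[T^k]\prod_{i=0}^{n-1}\frac{(1+z^{2i+1}T)^{2g}}{(1-z^{2i}T)(1-z^{2i+2}T)} .
\]
Up to degree $k$ this is the Poincar\'e series of $\Bun_n^{e+k}$. So the components of positive degree of $p_1(\cE'),\dots,p_n(\cE')$ satisfy no relation in degrees up to $k$. The generators of $\Lambda$ of degree at most $d$ come from $p_i$ with $i\le n$. Thus Lemma \ref{cover} and Proposition \ref{lef} show that $\Lambda^b\to H^b(M)\to H^b(\tM)$ is injective for $b\le d^*$. In particular $M$ is nonempty.

Now let $b<d^*$. Then $H^b(\tM)$ is spanned by products of tautological classes, so it has trivial monodromy as $(G,v)$ varies in a dense open substack. Since $\rho^*$ is injective, so does $H^b(M)$. By Lemma \ref{choice}(b), the map to $\cB$ is surjective on fundamental groups of suitable dense open substacks. Hence $H^b(M)$ has trivial monodromy over a dense open substack of $\cB$.

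The total space of this family is open in the smooth stack $\cB_e$. By Deligne's theorem of the fixed part \cite[4.1.1]{De}, every class in $H^b(M)$ comes from a class of weight $b$ on the total space, and such classes extend to $\cB_e$. (As usual, one applies these statements to finite-dimensional approximations of quotient stacks.) So $H^b(\cB_e)\to H^b(M)$ is surjective. By \S\,\ref{taut}, its image is that of $\Lambda^b$.
\end{proof}

\subsection{The exceptional case}

\begin{proposition}\label{fail}
In the exceptional case, $\Lambda^{n+2}\to H^{n+2}(M)$ is not injective. Note that $n+2\le d$ for $n\ge7$.
\end{proposition}

\begin{proof}
Here $\ell$ is even, so we may assume that $L=\cO_C$. Then $e=-r$ with $r=(n+3)/2$. Isotropic line subbundles of degree $-a$ have expected dimension $(2n-2)(a-1)$. Arguing as in Lemma \ref{regular}, a general $V$ has none with $a\le0$ and finitely many with $a=1$. Let $J^\circ$ be the complement of the latter in $J=\mathrm{Pic}^{-1}(C)$, and let $\mathcal A$ be a Poincar\'e bundle, trivial over one point of $C$. Then $\mathcal R:=-R\pi_*(\mathcal A^{-1}\otimes\cE)$ is a vector bundle of rank $r$ over $M\times J^\circ$. As $H^3(J)\to H^3(J^\circ)$ is injective, the component of $c_{r+1}(\mathcal R)$ in $H^{n+2}(M)\otimes H^3(J)$ vanishes.

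Grothendieck--Riemann--Roch lifts this component to $\Lambda^{n+2}\otimes H^3(J)$. To see that the lift is nonzero, put all generators equal to zero except $a=p_1|_\pt$, $f=\pi_*p_3$ and those of degree one. Then
\[
\ch(\mathcal R)=r+(\beta+n\theta)+(f/6-a\theta),\qquad c(\mathcal R)=\exp(\beta+n\theta-f/6+a\theta),
\]
where $\theta$ is the theta class and $0\ne\beta\in\Lambda^1\otimes H^1(J)$. So $c_{r+1}$ contains a nonzero multiple of $\beta\theta f^{(r-1)/2}$ if $r$ is odd, and of $\beta\theta af^{(r-2)/2}$ if $r$ is even. Finally $\beta\theta\ne0$, because $\theta\colon H^1(J)\to H^3(J)$ is bijective.
\end{proof}

\section{Intersection numbers on isotropic Quot schemes}

Let $A$ and $\Omega$ be symmetric power series in $z=(z_1,\dots,z_n)$, where $\Omega$ has no terms of degree less than two. Choose a power series $\Psi(x;z)$, symmetric in $z$, with $\Psi(z_i;z)=\partial_i\Omega(z)$. Evaluating $A$ and $\Omega$ at the roots of \S\,\ref{taut}, we shall compute
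\[
\langle A,\Omega\rangle:=\int_MA|_{\pt}\,\exp(\pi_*\Omega).
\]

For any $V$, the scheme $\IQ_f(V)_\delta$ has a perfect obstruction theory \cite{Si}, also available in families as a case of quasimap theory \cite{CKM}. Its virtual tangent bundle is
\begin{equation}\label{Tvir}
R\pi_*\big(\cE^*\otimes V-\cE^*\otimes\cE-\mathrm{Sym}^2\cE^*\otimes L\big).
\end{equation}
At a saturated point the obstruction space is $H^1(\wedge^2E^*\otimes L)$. So the virtual class of $M(V)$ is the fundamental class when $V$ is regular.

We may degenerate $V$ to $E\oplus(E^*\otimes L)$ with $E\in M$, and then deform $E$. By deformation invariance we can thus work with
\[
V_0=\bigoplus_{a=1}^n(L_a\oplus L_a^{-1}L),\qquad\deg L_1=e,\qquad\deg L_a=0\ \text{ for }a>1,
\]
where $\delta$ contains $\bigoplus L_a$. Let $(\bC^*)^n$ act with weight $-t_a$ on $L_a$ and $t_a$ on $L_a^{-1}L$.

From now on we work modulo $u^{2m}$; note that $d<2m$. Put $A_u(z)=A(uz)$ and $\Omega_u(z)=\Omega(uz)/u$, and form the sum of equivariant integrals
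\[
\cZ:=\sum_fq^{-f}\int_{[\IQ_f(V_0)_\delta]^{\mathrm{vir}}}A_u|_\pt\exp(\pi_*\Omega_u).
\]
The power of $u$ records the degree of the integrand, and the virtual dimension is $d+m(e-f)$. So $\cZ$ is a polynomial in $t,u,q^{\pm1}$, and
\begin{equation}\label{extract}
\langle A,\Omega\rangle=[u^d]\,q^e\cZ|_{t=0}.
\end{equation}
Define $P(x)=\prod(x+z_i)$, $\Pi(x)=\prod(x^2-t_a^2)$, $R(x)=\exp\Psi(ux;uz)$, and
\begin{align*}
\Phi_i&=\frac{(-1)^m\,\Pi(z_i)}{2z_iR(z_i)P(z_i)},&
\cH&=\frac{\prod_i\Pi(z_i)\cdot\det(\partial_j\log\Phi_i)}{\prod_{i\ne j}(z_i-z_j)\prod_{i\le j}(z_i+z_j)},\\
\sigma_a&=\frac{P(-t_a)}{P(t_a)},&
\tau&=\frac{\prod_aP(t_a)}{\prod_iR(z_i)^{1/2}\prod_{i\le j}(z_i+z_j)} .
\end{align*}

\begin{proposition}\label{bethe}
We have $\cZ=\sum A_u\,\sigma_1^{-e}\tau^{-\ell}\cH^\gamma$. The sum runs over the $2^m$ solutions $z$ of $\Phi_1=\dots=\Phi_n=q$ in power series in $q$ whose constant term is $(\pm t_1,\dots,\pm t_n)$ with an even number of minus signs.
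\end{proposition}

\begin{proof}
We apply virtual localization \cite{GP}. A fixed subsheaf has the form $\bigoplus N_i(-D_i)$, where $N_i$ is $L_i$ or, for an even number of indices, $L_i^{-1}L$. So the fixed components are products $\prod C^{(d_i)}$, and the fixed part of \eqref{Tvir} is their tangent bundle.

The Chern roots of $\cE^*$ are $z_i+\beta_i+k_i\omega$. Here $k_i=d_i-\deg N_i$, the class $\beta_i$ has K\"unneth type $(1,1)$, and $z_i=\pm t_i+\eta_i$, with $\eta_i$ the class of $C^{(d_i-1)}$. Write $\beta_i\beta_j=-2\theta_{ij}\omega$. Taylor's formula gives
\[
\pi_*\Omega_u=\sum_i(k_i+\tfrac\ell2)\,\partial_i\Omega_u(z)-\sum_{i,j}\theta_{ij}\,\partial_i\partial_j\Omega_u(z).
\]
By Grothendieck--Riemann--Roch, if a line bundle of nonzero weight has first Chern class $w+\sum\alpha_i\beta_i+s\omega$, then its derived direct image has Euler class
\[
w^{s-\gamma}\exp\Big(-\sum\alpha_i\alpha_j\theta_{ij}/w\Big).
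\]
Finally, the intersection numbers on symmetric products \cite{Ma} give, for power series $\Xi$ and $B_{ij}=B_{ji}$ in $\eta$,
\[
\int\Xi\exp\Big(\sum B_{ij}\theta_{ij}\Big)
=\operatorname*{Res}_{\eta=0}\ \Xi\,\prod_i\eta_i^{\gamma-d_i}\,\det\Big(\frac{\delta_{ij}}{\eta_i}+B_{ij}\Big)^gd\eta .
\]
The terms $\eta_i^{\gamma-d_i}$ and $1/\eta_i$ are exactly what the inverse Euler class would assign to the summands of $\cE^*\otimes V_0$ of weight zero. Collecting the powers with exponents $k_i$, $e$, $\ell$ and $\gamma$, we find that the component contributes
\[
\operatorname*{Res}_{\eta=0}\ A_u\,\sigma_1^{-e}\tau^{-\ell}\cH^\gamma\prod_i\Phi_i^{-k_i}\,\det(\partial_j\log\Phi_i)\,d\eta .
\]
Each $\Phi_i$ is $\eta_i$ times a unit. So this is the coefficient of $\prod\Phi_i^{k_i}$ in the expansion of $A_u\sigma_1^{-e}\tau^{-\ell}\cH^\gamma$ in the coordinates $\Phi_i$. It vanishes if some $d_i<0$. As $\sum k_i=-f$, summing over all $k_i$ amounts to setting $\Phi_i=q$.
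\end{proof}

\section{A Vafa--Intriligator-type formula}

\subsection{A change of variables}
Write $P=\sum c_ix^{n-i}$. Give $x$, $z_i$ and $t_a$ degree $1$, give $q$ degree $m$, and give $u$ degree $-1$. Call a polynomial in $x,c,q,u$ \textsl{negligible} if it is homogeneous of degree zero and divisible by $q$. Since $u^{2m}=0$, a negligible polynomial is linear in $q$ and divisible by $u^m$. In particular, the product of two of them is zero.

For a polynomial $B$ put $\bar B(x)=(-1)^nB(-x)$, and let $W=2qxR(-x)$. Let $1-U$ be the quotient of $\bar WP+W\bar P$ on division by $P\bar P$. It is even in $x$ and negligible. Then
\[
\Pi_P:=UP\bar P+\bar WP+W\bar P=\sum_{i=0}^n(-1)^ir_ix^{2n-2i}
\]
is even and monic, and $\Phi_i=q\,\Pi(z_i)/\Pi_P(z_i)$. So the equations of Proposition \ref{bethe} say that $\Pi_P=\Pi$.

The polynomial $U^{1/2}P+U^{-1/2}W$ reduces modulo $u$ to $P+2qx$. By Weierstrass preparation it equals $\nu Z$, where $Z=\sum b_ix^{n-i}$ is monic of degree $n$ and $\nu-1$ is negligible. Thus
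\[
\nu(x)\nu(-x)Z\bar Z=\Pi_P+W\bar W/U.
\]
The even polynomial $R(x)R(-x)/U$ is homogeneous of degree zero, so its degree in $x$ is at most $2m-2$. Hence the right side is monic of degree $2n$. It follows that $\nu(x)\nu(-x)=1$, and
\begin{equation}\label{ZZ}
\Pi_P=Z\bar Z-(-1)^m4q^2x^2R(x)R(-x)/U,\qquad r_n=b_n^2,\qquad b_n=U(0)^{1/2}c_n .
\end{equation}
The substitution $c\mapsto b$ is a graded automorphism, since it is one modulo $u$, and it is the identity modulo $q$. So its Jacobian is $1$ plus a negligible term. Likewise a polynomial of degree zero changes by a negligible term when $c$ is replaced by $b$.

Let $X$ be the scheme defined in the variables $b,t,q,u$ by
\[
r_i=e_i(t_1^2,\dots,t_n^2)\quad(1\le i\le m),\qquad b_n=t_1\cdots t_n ,
\]
where $e_i$ is the elementary symmetric function. These equations are homogeneous, and for $t=q=u=0$ their only solution is $b=0$. So $X$ is finite and flat of degree $2^m$ over the space of $(t,q,u)$. By Proposition \ref{bethe}, $\cZ$ is the trace of the rational function $A_u\sigma_1^{-e}\tau^{-\ell}\cH^\gamma$ on $X$. Over $t=u=0$ and $q=\pm\frac12$, the fiber consists of the $2^m$ points
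\[
Z_\xi=x\prod_{i=1}^m(x+\xi_i),\qquad\xi\in\cI_m .
\]

\begin{lemma}\label{handle}
On $X$, the function $\cH$ equals $\det(\partial r_i/\partial b_j)_{i,j\le m}$, multiplied by a nonzero constant and by $1$ plus a negligible term. For $u=0$ and $Z=\prod(x+\zeta_i)$, it equals $\prod_{i<j}(\zeta_i+\zeta_j)$.
\end{lemma}

\begin{proof}
Where $\Pi_P=\Pi$, we have
\[
\Pi(z_i)\,\partial_j\log\Phi_i=-\sum_{h=1}^n(-1)^h\frac{\partial r_h}{\partial z_j}z_i^{2n-2h}.
\]
Taking determinants and cancelling the Vandermonde factors gives $\cH=\pm\det(\partial r/\partial c)/(2^nc_n)$. The first statement now follows from \eqref{ZZ}. For $u=0$ the determinant in the statement does not involve $q$, so we may evaluate it at $q=0$. There $Z=P$, and the numerator of $\cH$ is $\prod\Pi'(z_i)=\prod2z_i\prod_{i\ne j}(z_i^2-z_j^2)$.
\end{proof}

\begin{lemma}\label{signs}
The functions $\sigma_a$ and $\tau$ are regular and invertible at the points $Z_\xi$. On $t=0$, $q=\pm\frac12$, their values are independent of $u$ and given by
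\[
\sigma_a=\frac{\xi_1\cdots\xi_m}{2q},\qquad\tau=2^{-n/2}\frac{S(\xi)}{|S(\xi)|}.
\]
\end{lemma}

\begin{proof}
At $x=\pm t_a$ we have $\bar P(UP+W)=-\bar WP$. Hence
\[
\sigma_a^{\mp1}=\frac{U^{1/2}\nu}{2qR}\cdot\frac Zx\ \Big|_{x=\pm t_a}.
\]
As $t_a$ divides $b_n$, both functions are regular for $q\ne0$, and they agree on $t=0$. So $\sigma_a^2=1$ there. Thus $\sigma_a$ does not depend on $u$, and equals its value $b_m/2q$ at $u=0$.

The relation $\prod\Phi_i=q^n$ reads $\tau^2=q^n\prod\sigma_a^{-1}$. For $u=0$ it becomes $\tau^2=\prod_aZ(t_a)/2t_a$, which is regular even for $q=0$. By normality, $\tau|_{u=0}$ is regular wherever $X$ is \'etale over the base. Near $Z_\xi$ the function $\tau^2$ is a unit, so its square root lifts uniquely modulo $u^{2m}$. Therefore $\tau$ is regular there, and independent of $u$ on $t=0$.

To find the value, put $u=0$ and follow the path in $X$ given by
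\[
Z=Z_\xi,\qquad t=(h\xi_1,\dots,h\xi_m,0),\qquad2q=\pm\sqrt{1-h^{2m}},\qquad0\le h\le1 .
\]
It lies in the \'etale locus by Lemma \ref{handle}. Along it,
\[
\tau^2=2^{-n}(1+h^m)\prod_i\xi_i\prod_{a,i\le m}(h\xi_a+\xi_i).
\]
This is nonzero with constant argument, because $(h\xi_a+\xi_i)(h\xi_i+\xi_a)=\xi_a\xi_i|h\xi_a+\xi_i|^2$. The endpoint $h=1$ lies in the locus $q=0$, $z=t$. There $\tau=\prod_{i<j}(t_i+t_j)$ by definition, which gives $S(\xi)$. At $h=0$ we have $|\tau|=2^{-n/2}$.
\end{proof}

\subsection{The formula}

\begin{proposition}\label{formula}
Take $\Gamma_i(y)=\exp\big(\Psi(y_i;y,0)+\Psi(-y_i;y,0)\big)$ in \eqref{H}. Then
\[
\langle A,\Omega\rangle=\sum_{\xi\in\cI_m}c(\xi)\,\big[u^{d+\gamma\binom n2}\big]\,A(y,0)\,H(y)^\gamma .
\]
\end{proposition}

\begin{proof}
By Lemmas \ref{handle} and \ref{signs}, we may specialize the trace to $t=0$ and $q=\pm\frac12$. For both signs, $q^e\sigma_1^{-e}\tau^{-\ell}=c(\xi)$, since $\xi_1\cdots\xi_m=\pm1$ and $n\ell-2e=n\gamma+\varepsilon$.

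In the coordinates $b$, the equations of $X$ and the function $A_u\cH^\gamma$ depend on $q$ only through $q^2$ and through negligible terms and their derivatives. The latter are odd in $q$ and lie in the ideal $(u^m)$, whose square is zero. So their effect on the value of $A_u\cH^\gamma$ at the solution lifting $Z_\xi$ is odd in $q$. Averaging \eqref{extract} over $q=\pm\frac12$ removes it. We may therefore put $U=1$, and replace $c$ by $b$ in $R$ and $A_u$.

Write $Z=x\prod_{i\le m}(x+w_i)$ with $w_i\equiv\xi_i$ modulo $u$, and put $y=uw$. By \eqref{ZZ}, the equations say that
\[
\Xi(x):=\prod_i(x^2-w_i^2)-(-1)^mR(x)R(-x)=\sum_{h=0}^m(-1)^hr_hx^{2m-2h}
\]
equals $x^{2m}$. We have identically
\begin{equation}\label{ident}
w_i^{2m}-\Xi(w_i)=w_i^{2m}+(-1)^m\Gamma_i(y),
\end{equation}
so the solution satisfies $y_i=u\xi_i\Gamma_i(y)^{1/2m}$. Differentiating \eqref{ident} at the solution gives
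\[
-\sum_{h=1}^m(-1)^h\frac{\partial r_h}{\partial w_j}w_i^{2m-2h}
=2mw_i^{2m-1}\Big(\delta_{ij}-\frac{y_i}{2m}\frac{\partial\log\Gamma_i}{\partial y_j}\Big).
\]
Take determinants. By Lemma \ref{handle}, $\cH$ is a constant multiple of $u^{-\binom n2}H(y)$. Both equal $S(\xi)$ at $u=0$, so the constant is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We have $T_M=R\pi_*(\wedge^2\cE^*\otimes L)$, and $\wedge^2\cE^*\otimes L$ has Chern roots $x_i+x_j$ for $i<j$. By Grothendieck--Riemann--Roch, $Q(T_M)=A|_\pt\exp(\pi_*\Omega)$, where
\[
A=\prod_{i<j}Q(z_i+z_j)^{-\gamma},\qquad\Omega=\sum_{i<j}\int_0^{z_i+z_j}\log Q(s)\,ds .
\]
Apply Proposition \ref{formula} with $\Psi(x;z)=\sum_j\log Q(x+z_j)-\log Q(2x)$.
\end{proof}

\section{Hodge numbers}

\subsection{Even rank}
By Hirzebruch--Riemann--Roch, Theorem \ref{B} applied to
\[
Q(x)=\frac{(1+\lambda)x}{1-e^{-(1+\lambda)x}}-\lambda x
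\]
computes $\sum_p\chi(M,\Omega_M^p)\lambda^p$. With Theorem \ref{A} and Serre duality we obtain:

\begin{corollary}\label{hodge}
Let $V$ be regular and not in the exceptional case. For $p+q<d$, the numbers $h^{p,q}(M)=h^{d-p,d-q}(M)$ are given by \eqref{series}. The remaining Hodge numbers are
\[
h^{p,d-p}(M)=(-1)^{d-p}\Big(\chi(M,\Omega^p_M)-\sum_{q\ne d-p}(-1)^qh^{p,q}(M)\Big).
\]
\end{corollary}

\subsection{Odd rank}\label{odd}
Let $V'$ be an $L$-valued orthogonal bundle of rank $2n-1\ge3$, and let $L_0$ be the square root of $L$ with $\det V'\cong L_0^{2n-1}$. Intersection with $V'$ identifies either component of the orthogonal Grassmann bundle of $V'\perp L_0$ with the bundle of isotropic subspaces of dimension $n-1$ in $V'$. It lowers degrees by $\ell/2$; see \cite[Lemma 8.1]{CCH2}. In particular, corresponding sections have the same obstruction space. The generic smoothness argument of Lemma \ref{regular}, applied in rank $2n-1$, shows that $V'\perp L_0$ is regular for general $V'$. Hence:

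\begin{corollary}
For general $V'$, the isotropic subbundles of rank $n-1$ and maximal degree form a variety isomorphic to $M(V'\perp L_0)$. Theorems \ref{A} and \ref{B} and Corollary \ref{hodge} apply to it.
\end{corollary}

\subsection{Bundles of low rank}
For $n=2$ and $\varepsilon=2$, the theorems say that $M$ is a connected curve of genus $2^g(g-1)+1$. This is the classical value for the curve of maximal line subbundles of a bundle of rank two. The first case which does not reduce to subbundles of vector bundles is $n=4$.

\begin{corollary}
Let $V$ be general of rank $7$ or $8$ with $\varepsilon=2$. Then $M$ is a threefold with $h^{1,0}=g$, $h^{2,0}=\binom g2$, $h^{1,1}=g^2+1$ and
\begin{align*}
h^{3,0}&=\binom{g-1}2+\frac{12^g}{81}\,\gamma\,(32\gamma^2-36\gamma+13),\\
b_3&=4g^2-6g+4+\frac{4\cdot12^g}{81}\,\gamma\,(64\gamma^2+17).
\end{align*}
For $g=2$ this gives $h^{3,0}=16$ and $h^{2,1}=276$.
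\end{corollary}

\begin{proof}
Put $h=p_1/2$. The classes $x_i+x_j$, together with $0$ and $2h$, are obtained by adding $h$ to the weights of a half-spin representation. The Weyl invariants of positive degree in the $x_i$ are pulled back from $C$, and so vanish. Hence $\sum_{i<j}e^{x_i+x_j}=8e^h-1-e^{2h}$. We may thus apply Proposition \ref{formula} with
\[
A=\big(Q(2h)/Q(h)^8\big)^\gamma,\qquad\Psi=4\log Q(h)-\log Q(2h).
\]
Every $\Gamma_i$ equals $\Gamma(h):=Q(h)^8/Q(2h)^2$. Two elements of $\cI_3$ have $h=0$ and contribute nothing. The other six have $S(\xi)=3$ and contribute equally. We get
\[
\int_MQ(T_M)=12^g\,[u^3]\left(\frac{1-\frac h6(\log\Gamma)'(h)}{Q(2h)}\right)^{\gamma},\qquad h=u\,\Gamma(h)^{1/6}.
\]
Modulo $u^4$, the logarithm of the fraction is $-\frac83u-\frac{68}{81}u^3$ for $Q=1+x$, and $-\frac43u-\frac13u^2-\frac{13}{81}u^3$ for the Todd series. This gives the topological and holomorphic Euler characteristics, and Theorem \ref{A} gives the rest.
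\end{proof}

\end{document}
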